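\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[A Noether inequality for surfaces with vector fields]{A sharp Noether inequality for canonically polarized surfaces with vector fields in characteristic 2.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth canonically polarized surface over an algebraically closed field of characteristic 2. It is shown that if $\Aut(X)$ is not smooth, then $3K_X^2\geq 16\chi(\cO_X)-24$, and that equality occurs for infinitely many values of $\chi(\cO_X)$. Hence the moduli stack of smooth canonically polarized surfaces is Deligne--Mumford in characteristic 2 everywhere below this line, and the line cannot be raised. Moreover, it is shown that the surfaces with $K_X^2=1$ and non smooth automorphism scheme are simply connected supersingular Godeaux surfaces whose torsion Picard scheme has order 8, and that such surfaces exist. This answers a question of Tziolas.
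\end{abstract}

\maketitle

\section{Introduction}

Smooth canonically polarized surfaces with fixed invariants $K^2$ and $\chi=\chi(\cO)$ form an algebraic stack $\mathcal{M}_{K^2,\chi}$ of finite type over $\Z$ with finite stabilizers. In characteristic zero it is Deligne--Mumford. In positive characteristic this property fails exactly at the surfaces $X$ whose automorphism scheme is not smooth, that is, at those with $H^0(T_X)\neq 0$. Such surfaces exist \cite{La83}, \cite{SB96}, and so one is led to the following.

\begin{problem}\label{problem}
Fix the characteristic. For which $(K^2,\chi)$ is the stack $\mathcal{M}_{K^2,\chi}$ Deligne--Mumford?
\end{problem}

Tziolas \cite{Tz14} began the search for deformation invariant criteria of this kind in characteristic 2, where the most pathologies are expected. He obtained restrictions on surfaces with vector fields and $K^2\leq 2$, and deduced that $\mathcal{M}_{1,3}$ is Deligne--Mumford. Later work treats $K^2\le 2$ in other characteristics \cite{Tz17a}, assumes the characteristic to be large compared to $K^2$ \cite{Tz17b}, \cite{Tz20}, or describes the Lie algebra $H^0(T_X)$ \cite{ST23}, \cite{ST26}. We know of no earlier numerical criterion for the vanishing of $H^0(T_X)$ in characteristic 2 which applies to arbitrarily large $K^2$.

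Our main result gives such a criterion, with the best possible slope and constant term.

\begin{theorem}\label{main}
Let $k$ be an algebraically closed field of characteristic 2.
\begin{enumerate}
\item Let $X$ be a smooth canonically polarized surface over $k$ such that $\Aut(X)$ is not smooth. Then
\[
3K_X^2\geq 16\chi(\cO_X)-24 .
\]
\item For every $m\geq 2$ there is a smooth canonically polarized surface $X$ over $k$ with $\mu_2\subset\Aut(X)$, $K_X^2=32m-24$ and $\chi(\cO_X)=6m-3$. For these surfaces equality holds in (1).
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor-DM}
If $3K^2<16\chi-24$, then $\mathcal{M}_{K^2,\chi}$ is Deligne--Mumford over $\Z_{(2)}$. For infinitely many pairs with $3K^2=16\chi-24$ it is not.
\end{corollary}

Vector fields lift to \'etale covers, and both $K^2$ and $\chi$ get multiplied by the degree. This gives a second deformation invariant criterion.

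\begin{corollary}\label{cor-pi}
Let $X$ be as in Theorem~\ref{main}.1 and suppose that $3K_X^2<16\chi(\cO_X)$. Then $\pi_1^{et}(X)$ is finite, of order at most $24/(16\chi(\cO_X)-3K_X^2)$.
\end{corollary}

In \cite[Problem 1.6]{Tz14} it is asked whether a simply connected Godeaux surface can have a nonzero vector field and, if so, what its torsion Picard scheme is. For canonically polarized surfaces the answer is the following.

\begin{theorem}\label{godeaux}
In characteristic 2 there exist smooth canonically polarized surfaces $X$ with $K_X^2=1$ and non smooth $\Aut(X)$. Every such surface is simply connected and has $p_g(X)=h^1(\cO_X)=1$, and $\Pic^{\tau}(X)$ is one of
\[
\alpha_2\times(\Z/2\Z)^2,\qquad \alpha_4\times\Z/2\Z,\qquad \alpha_8 .
\]
The first of these occurs.
\end{theorem}

Let us comment on the range of these results. The usual Noether inequality only gives $K^2\geq 2\chi-6$. So, up to constants, Corollary~\ref{cor-DM} covers all slopes $K^2/\chi$ from $2$ to $16/3$. In particular it applies whenever the expected dimension $10\chi-2K^2$ of the moduli space is at least $16$.

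The smoothness of $X$ cannot be weakened to canonical singularities. Indeed, let $b$ be a general form of bidegree $(6,2n)$ on $\PP^1\times\PP^1$, $n\ge3$. Then the double cover $z^2=b$ has only nodes, has a $\mu_2$ action and satisfies $K^2=2\chi-6$.

We do not determine which pairs above the line occur, and the equality examples have $\chi\equiv 3 \pmod 6$. To that extent Problem~\ref{problem} remains open in characteristic 2.

The proofs are organized as follows.

In Section~\ref{sec-quot} we study the quotient $Y$ of $X$ by a vector field, following the method of Rudakov and Shafarevich \cite{RS76} which is also the basis of \cite{Tz14}. As in the work of Ekedahl \cite{Ek88}, $Y$ is a flat double cover of the Frobenius twist of $X$. The new point is to use also certain non normal double covers lying under $Y$. Their Euler characteristics are computed on $X$, whatever the singularities are, and their canonical systems satisfy a form of Noether's inequality. In particular $\alpha_2$ and $\mu_2$ actions need not be distinguished.

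In Section~\ref{sec-genus2} we treat vector fields tangent to a fibration of genus 2, by means of Horikawa's formula \cite{Ho77}.

In Section~\ref{sec-proof} we bound the divisor of zeros of the vector field by running a minimal model program on $Y$, in the spirit of classical adjunction theory \cite{SV87}. This allows us to choose a suitable non normal cover and to prove Theorem~\ref{main}.1.

In Section~\ref{sec-K1} we describe the case $K^2=1$.

In Section~\ref{sec-ex} we construct the examples. The Godeaux surface given there is an inseparable double cover of a K3 surface with 13 nodes. Surfaces of this shape were first constructed by Shepherd-Barron \cite[Theorem 5.2]{SB96}, and in \cite{Tz14} a vector field is recorded on the one with $K^2=8$. The surfaces of Theorem~\ref{main}.2 are inseparable double covers of nodal surfaces on the Noether line.

Characteristic 2 is used throughout, because only then is $Y$ a double cover of a smooth surface. Nothing is claimed in odd characteristic.

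\section{Preliminaries.}

The base field $k$ is algebraically closed of characteristic 2. A curve on a surface is integral unless stated otherwise. A fibration is a morphism $f$ from a normal projective surface onto a smooth curve $B$ with $f_*\cO=\cO_B$. Its general fiber is integral. We write $\beta=g(B)-1$. The symbols $\sim$ and $\equiv$ denote linear and numerical equivalence, and $\Fr$ is the absolute Frobenius.

We use Clifford's inequality in the following form. Let $\mathcal{L}$ be a line bundle on an integral projective curve $C$, with $h^0(\mathcal{L})>0$ and $h^0(\omega_C\otimes\mathcal{L}^{-1})>0$. Then $\deg\mathcal{L}\geq 2h^0(\mathcal{L})-2$. The usual proof applies, because $\omega_C$ is torsion free.

We also use the minimal model program for surfaces \cite[Theorem 1.1]{Ta14}. Let $Y$ be a normal projective $\mathbb{Q}$-factorial surface and $\Theta$ a $\mathbb{Q}$-divisor with coefficients in $[0,1]$. Then one can contract finitely many $(K+\Theta)$-negative curves, one at a time, and reach a pair $(Y',\Theta')$ for which one of the following holds: $K_{Y'}+\Theta'$ is nef; $Y'$ has Picard number one; or $Y'$ has a fibration on whose fibers $K_{Y'}+\Theta'$ is negative. No further hypothesis on the singularities is needed.

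The next lemma is a case of Horikawa's formula. We give the proof because our general fibers are singular.

\begin{lemma}\label{horikawa}
Let $f\colon S\to B$ be a fibration of a smooth surface, with fibers of arithmetic genus 2. Suppose that every fiber is either integral, or the sum of two curves $C_1,C_2$ with $K_S\cdot C_i=1$ and $C_1\cdot C_2\in\{1,3\}$. Let $h$ be the number of fibers with $C_1\cdot C_2=1$. Then
\[
K_S^2=2\chi(\cO_S)+6\beta+h .
\]
\end{lemma}

\begin{proof}
All fibers are reduced and connected. Hence $\mathcal{E}=f_*\omega_{S/B}$ is locally free of rank 2, commutes with base change, and has degree $\chi(\cO_S)-\beta$.

The dualizing sheaf of an integral fiber $F$ is globally generated. The same holds if $C_1\cdot C_2=3$, since then $C_i\cong\PP^1$ and $H^0(\omega_F)\to H^0(\cO_{C_i}(1))$ is bijective.

Suppose that $C_1\cdot C_2=1$ and let $P=C_1\cap C_2$. Then $H^0(\omega_F)=H^0(\omega_{C_1})\oplus H^0(\omega_{C_2})$. A generator of either summand vanishes identically on one component, and on the other its only zero is a simple zero at $P$. Near $P$, lifts of these two generators are therefore local equations of the two components. So the base ideal of $f^*\mathcal{E}\to\omega_{S/B}$ along $F$ is the maximal ideal of $P$.

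After blowing up these $h$ points we obtain a morphism of degree 2 onto $\PP(\mathcal{E})$. Hence $K_S^2-8\beta-h=2\deg\mathcal{E}$, which is the stated formula.
\end{proof}

\section{Quotients by $\alpha_2$ or $\mu_2$ actions.}\label{sec-quot}

Let $X$ be a smooth projective surface, $K=K_X$ and $\chi=\chi(\cO_X)$. Let $D\neq0$ be a global vector field with $D^2=0$ or $D^2=D$. If $X$ is canonically polarized and $\Aut(X)$ is not smooth, then such a $D$ exists \cite[Proposition 4.1]{Tz14}.

Let $\Delta\geq 0$ be the divisor of zeros of $D$, and let $Z$ be the finite scheme of zeros of the induced section of $T_X(-\Delta)$. Contraction with this section gives an exact sequence
\begin{equation}\label{eq-omega}
0\to\cO_X(K+\Delta)\to\Omega_X\to I_Z(-\Delta)\to 0 .
\end{equation}
Since the length of $Z$ is $c_2(T_X(-\Delta))$, Noether's formula gives
\begin{equation}\label{eq-Z}
\mathrm{length}(Z)=12\chi-K^2+K\cdot\Delta+\Delta^2 .
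\end{equation}

Let $\pi\colon X\to Y$ be the quotient, so that $\cO_Y=\ker D$. The surface $Y$ is normal and $\pi$ is purely inseparable of degree 2. There is a finite map $\nu\colon Y\to X$ of degree 2 with $\nu\pi=\Fr$. It is only semilinear over $k$, which affects neither dimensions of cohomology groups nor intersection numbers. Put $\cA=\nu_*\cO_Y\subset\Fr_*\cO_X$.

\begin{proposition}\label{prop-H}
The sheaf $\cA$ is locally free, and $\cA/\cO_X=\cO_X(H)$ with $2H\sim K+\Delta$. The surface $Y$ is Gorenstein with singular locus $\pi(Z)$, and
\begin{equation}\label{eq-chiY}
\pi^*K_Y\sim K-\Delta,\qquad \chi(\cO_Y)=2\chi+\tfrac18(\Delta^2-K^2).
\end{equation}
\end{proposition}

\begin{proof}
The sheaf $\cA$ is the kernel of an endomorphism of the vector bundle $\Fr_*\cO_X$. So it is reflexive, hence locally free, and it has a local basis $1,\phi$. The rule $\phi\mapsto d\phi$ defines a nonzero map $\Fr^*\cO_X(H)\to\cO_X(K+\Delta)\subset\Omega_X$.

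Suppose that $d\phi$ vanishes along a curve. Choose coordinates $x,y$ at a general point of the curve so that it is given by $x=0$, and write $\phi=\phi_0^2+x\phi_1^2+y\phi_2^2+xy\phi_3^2$. Then $x$ divides $\phi_1^2+y\phi_3^2$ and $\phi_2^2+x\phi_3^2$. Since $y$ is not a square on the curve, $x$ divides $\phi_1,\phi_2,\phi_3$. Hence $(\phi+\phi_0^2)/x^2\in\cA$, which contradicts the fact that $\phi$ generates $\cA/\cO_X$.

So $d\phi$ generates $\cO_X(K+\Delta)$, and $2H\sim K+\Delta$. Locally $Y$ is the hypersurface $u^2=\phi$, which is singular exactly where $d\phi=0$. Moreover $\omega_Y=\nu^*\cO_X(K-H)$ and $\chi(\cO_Y)=\chi+\chi(\cO_X(H))$. Now (\ref{eq-chiY}) follows from Riemann--Roch.
\end{proof}

A curve $C\subset X$ is called \emph{invariant} if the local generators of $\cO_X(\Delta)\subset T_X$ preserve its ideal. Let $\bar C=\pi(C)$. By \cite{RS76}, $\pi^*\bar C=C$ if $C$ is invariant and $\pi^*\bar C=2C$ otherwise. Accordingly $\nu^*C$ is $2\bar C$ or $\bar C$. In particular twice any divisor of $Y$ is Cartier.

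\begin{proposition}\label{prop-curves}
Let $C\subset X$ be a curve and let $z(C)$ be the number of points of $C\cap Z$. Then $\Delta\cdot C$, $K\cdot C$ and $C^2$ have the same parity. Moreover:
\begin{enumerate}
\item If $C$ is not invariant, then $\Delta\cdot C\leq C^2$.
\item If $C$ is invariant, then $\Delta\cdot C\leq K\cdot C+C^2+4-z(C)$.
\item If $C$ and $C'$ are invariant, possibly equal, and $C\cdot C'$ is odd, then $C\cap C'\cap Z\neq\emptyset$.
\item If $K$ is ample and $C^2<0$, then $\Delta\cdot C\leq 3K\cdot C$.
\end{enumerate}
\end{proposition}

\begin{proof}
The parity statement follows from adjunction and from $K+\Delta\sim 2H$.

In (1), the map $\cO_C(\Delta)\to T_X|_C\to\cO_C(C)$ is nonzero.

For (2), let $\mu\colon \tilde Y\to Y$ be the minimal resolution and $\tilde C$ the strict transform of $\bar C$. Then $K_{\tilde Y}=\mu^*K_Y-E_1$ and $\tilde C=\mu^*\bar C-E_2$, with $E_1,E_2$ effective and exceptional. Every exceptional curve over a point of $\bar C$ has coefficient at least $1/2$ in $E_2$, because $2\bar C$ is Cartier. Therefore
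\[
-2\leq (K_{\tilde Y}+\tilde C)\cdot\tilde C\leq (K_Y+\bar C)\cdot\bar C-\tfrac12z(C)=\tfrac12\big((K-\Delta+C)\cdot C-z(C)\big).
\]

For (3), suppose that $C\cap C'\cap Z=\emptyset$. Then $Y$ is smooth along $\bar C\cap\bar C'$. So $\bar C\cdot\bar C'$ is an integer, and $C\cdot C'=2\,\bar C\cdot\bar C'$ is even.

Finally, if $C^2<0$, then (1), (2) and parity give $\Delta\cdot C\leq K\cdot C+2$. This implies (4).
\end{proof}

The number $\Delta^2$ can be very negative when $\Delta$ is not reduced, and then (\ref{eq-chiY}) produces no canonical forms on $Y$. The next proposition allows us to replace $\Delta$ by a smaller divisor.

\begin{proposition}\label{prop-V}
Let $A$ be an effective divisor and $E=\Delta-2A$. There is a subspace $V\subset H^0(\cO_X(K-E))$, of dimension $v$, with the following properties.
\begin{enumerate}
\item $16\chi\leq 8v+8+K^2-E^2$.
\item The ratio of any two nonzero elements of $V$ lies in $k(Y)$.
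\item If $V$ defines a generically finite map and $M$ is the moving part of $|V|$, then $(K-E)\cdot M\geq 4v-8$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cA_A\subset\cA$ be the preimage of $\cO_X(H-A)$. It is a subalgebra, locally free of rank 2. Its spectrum $Y_A$ is an integral Gorenstein surface with normalization $Y$. The dualizing sheaf of $Y_A$ is the pullback of $\cO_X(K-H+A)$, so its pullback under $X\to Y_A$ is $\cO_X(K-E)$. Put
\[
V=H^0(\omega_{Y_A})=\Hom(\cA_A,\omega_X).
\]
Then (2) is clear. By duality,
\[
v=h^2(\cA_A)\geq\chi(\cA_A)-1=2\chi-1+\tfrac18(E^2-K^2),
\]
which is (1).

We prove (3). By (2), the map defined by $V$ on $X$ has even degree, and its image has degree at least $v-2$. If the degree of the map is at least 4, then $(K-E)\cdot M\geq M^2\geq 4(v-2)$. So suppose that it is 2. Then $V$ is birational on $Y$, and a general member of its moving part on $Y$ is integral.

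Choose a minimal divisor $A'$, with $0\leq A'\leq A$, such that every element of $V$ extends to $\cA_{A'}$. Put $W=Y_{A'}$, so that $V=H^0(\omega_W)$.

We claim that $V$ generates $\omega_W$ at the generic point of every curve along which $W$ is not normal. Such a curve lies over a component $\Gamma$ of $A'$. At the generic point of $\Gamma$, the algebra $\cA_{A'}$ has a basis $1,u$ with $u=xu'$, where $x$ is an equation of $\Gamma$ and $1,u'$ is a basis of $\cA_{A'-\Gamma}$. In particular $u^2\in x^2\cO_X$. Trivialize $\omega_X$ there. By minimality of $A'$ there is $\psi\in V$ such that $\psi(u)$ is a unit. The determinant of $\psi,u\psi$ on the basis $1,u$ is $u^2\psi(1)^2-\psi(u)^2$, which is a unit. So $\psi$ generates $\omega_W$ there, as claimed.

Let $\sigma\in V$ be general and let $\Sigma\subset W$ be its scheme of zeros. It has no embedded points, and $\omega_\Sigma=\omega_W^{2}|_\Sigma$. It has a single moving component $C$, of multiplicity one. By the claim, $W$ is regular at the generic points of the other components. Hence every $\tau\in V$ restricts to zero on $\Sigma$ at those points.

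It follows that $\tau|_\Sigma$ is annihilated by the ideal of $C$. So it is a section of
\[
\mathcal{H}om(\cO_C,\omega_\Sigma)\otimes\omega_W^{-1}=\omega_C\otimes\mathcal{L}^{-1},\qquad\text{where }\mathcal{L}=\omega_W|_C .
\]
Also, $\tau|_C=0$ implies $\tau|_\Sigma=0$, and so $\tau\in k\sigma$. Hence both $\mathcal{L}$ and $\omega_C\otimes\mathcal{L}^{-1}$ have at least $v-1>0$ independent sections. Clifford's inequality gives $\deg\mathcal{L}\geq 2v-4$. Since $M$ is nef and pushes forward to $2C$,
\[
(K-E)\cdot M\geq (K-\Delta+2A')\cdot M=2\deg\mathcal{L}\geq 4v-8 .\qedhere
\]
\end{proof}

\section{Surfaces with an invariant fibration of genus 2.}\label{sec-genus2}

From now until the end of Section~\ref{sec-K1} we keep the notation of Section~\ref{sec-quot} and assume that $K$ is ample. Then $\chi>0$ by \cite{GSZ23}. (For Theorem~\ref{main}.1 this may simply be assumed, since otherwise there is nothing to prove.)

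An \emph{invariant fibration of genus 2} is a fibration $f\colon X\to B$ whose general fiber $F$ is invariant and has $K\cdot F=2$.

\begin{proposition}\label{prop-genus2}
Suppose that $X$ has an invariant fibration of genus 2. Then one of the following happens.
\begin{enumerate}
\item $\Delta\cdot F=6$ and $K^2\geq 7\chi-5$.
\item $\Delta\cdot F=2$ and $3K^2\geq 16\chi-6$.
\end{enumerate}
In both cases $3K^2>16\chi-24$.
\end{proposition}

\begin{proof}
By parity no fiber has the form $2C$. Since $K$ is ample, a fiber which is not integral is therefore a sum $C_1+C_2$ with $K\cdot C_i=1$. By adjunction, $C_1\cdot C_2=-C_i^2\in\{1,3\}$. Call the fiber \emph{special} if $C_1\cdot C_2=1$, and let $h$ be the number of special fibers. By Lemma~\ref{horikawa},
\begin{equation}\label{eq-h}
h=K^2-2\chi-6\beta .
\end{equation}

The vector field $D$ kills $k(B)$. So $f$ factors through a fibration $g\colon Y\to B$. Since the fibers of $f$ are reduced, all their components are invariant, and the fibers $\bar F$ of $g$ are reduced and connected. From
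\[
2p_a(\bar F)-2=K_Y\cdot\bar F=\tfrac12(2-\Delta\cdot F)
\]
and $\Delta\cdot F\geq0$ we get that $(p_a(\bar F),\Delta\cdot F)$ is $(0,6)$ or $(1,2)$.

At the point $P=C_1\cap C_2$ of a special fiber, a local parameter of $B$ has the form $t=xy$ in suitable coordinates. The zero of $dt$ is isolated. Hence $t$ generates $\cA/\cO_X$ at $P$, the point $P$ lies in $Z$, and $Y$ has an $A_1$ singularity at $\pi(P)$. In particular $h\leq\mathrm{length}(Z)$.

\textbf{Case 1.} Suppose that $p_a(\bar F)=0$. Then $R^1g_*\cO_Y=0$ and $\chi(\cO_Y)=-\beta$.

The divisor $K_Y+\nu^*K$ has degree zero on the generic fiber of $g$, so it is trivial there. Hence $3K-\Delta$ is linearly equivalent to a vertical divisor. By Proposition~\ref{prop-curves}.4 its degree on every component of a fiber is nonnegative, and therefore zero. By Zariski's lemma, $\Delta\equiv 3K-mF$ for some $m\in\mathbb{Q}$.

Now (\ref{eq-chiY}) gives $3m=2(K^2+2\chi+\beta)$, and (\ref{eq-Z}) gives
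\[
h\leq 12\chi+11K^2-14m=\tfrac13(5K^2-20\chi-28\beta).
\]
Together with (\ref{eq-h}) this yields $K^2\geq 7\chi+5\beta\geq 7\chi-5$.

\textbf{Case 2.} Suppose that $p_a(\bar F)=1$. Then $g_*\omega_Y$ is a line bundle, of degree $m$ say, and $R^1g_*\omega_Y=\omega_B$. So $\chi(\cO_Y)=m-2\beta$. Moreover $K-\Delta\equiv mF+R$, where $R$ is effective, vertical, and contains no whole fiber. We determine $R$.

On a fiber with $C_1\cdot C_2=3$, Proposition~\ref{prop-curves}.2 and parity give $\Delta\cdot C_i\leq 1$. So $\Delta\cdot C_i=1$ and $R\cdot C_i=0$, and $R$ has no component in this fiber.

On a special fiber, blow up the $A_1$ point $\pi(P)$. This is crepant. The fiber becomes the reduced sum of the exceptional curve and two disjoint curves $C_1',C_2'$, each meeting it transversally once. Each $C_i'$ is a Cartier divisor of self intersection $-1$. So $K_Y\cdot\bar C_i$ is odd, by adjunction. The numbers $R\cdot C_i=2K_Y\cdot\bar C_i$ have sum zero, and they are at least $-2$ by Proposition~\ref{prop-curves}.4. Hence they are $-2$ and $2$. After renumbering, the part of $R$ in this fiber is $2C_1$.

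It follows that
\[
K\cdot\Delta=K^2-2m-2h,\qquad \Delta^2=K^2-4m-8h .
\]
Then (\ref{eq-chiY}) gives $3m=4\chi-2h+4\beta$. Eliminating $m$ and $h$ with the help of (\ref{eq-h}), we find
\begin{equation}\label{eq-g2}
3K^2-16\chi=12K\cdot\Delta-K^2-16\beta .
\end{equation}

Let $C$ be a curve with $n=C\cdot F>0$. By the Hodge index theorem, $(nK-2C)^2\leq 0$. By adjunction, $C^2\geq 2\beta-K\cdot C$. Hence
\[
4(n+1)K\cdot C\geq n^2K^2+8\beta .
\]
If the horizontal part of $\Delta$ is a curve with $n=2$, then $12K\cdot\Delta\geq 4K^2+8\beta$. So the right side of (\ref{eq-g2}) is at least $3K^2-8\beta$, which is positive because $K^2>0$ and $K^2\geq6\beta$ by (\ref{eq-h}).

Otherwise the horizontal part is a sum of two sections, possibly equal, and $12K\cdot\Delta\geq 3K^2+24\beta$. Then the right side of (\ref{eq-g2}) is at least $2K^2+8\beta\geq-6$.
\end{proof}

\section{The Noether inequality for surfaces with vector fields.}\label{sec-proof}

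For a divisor $E$ on $X$ put
\[
q(E)=2E^2-3K\cdot E+3K^2+12\chi .
\]

\begin{proposition}\label{prop-mmp}
Either $q(\Delta)\geq 0$, or $X$ has an invariant fibration of genus 2 with $\Delta\cdot F=6$.
\end{proposition}

\begin{proof}
The divisor $\nu^*K$ is ample. Choose $\Theta\sim_{\mathbb{Q}}\frac12\nu^*K$ with coefficients in $[0,1]$. Then $\pi^*(K_Y+\Theta)\equiv 2K-\Delta$. Run the minimal model program for $(Y,\Theta)$, and let $C_1,\dots,C_e$ be the curves of $X$ whose images are contracted, in this order.

\textbf{Claim.} The curves $C_i$ are invariant and pairwise disjoint, and they satisfy $K\cdot C_i=1$, $C_i^2=-1$ and $\Delta\cdot C_i=3$.

Suppose that this holds for $C_1,\dots,C_j$. Then the log canonical divisor of the $j$-th surface of the program pulls back to
\[
Q_j=2K-\Delta-\sum_{i\leq j}C_i .
\]
Let $C=C_{j+1}$ and $m_i=C\cdot C_i$. Since the image of $C$ is contracted next,
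\[
Q_j\cdot C<0,\qquad \gamma:=-C^2-\sum m_i^2\geq 1 .
\]
If $C$ were not invariant, Proposition~\ref{prop-curves}.1 would give $Q_j\cdot C\geq 2K\cdot C+\gamma>0$. So $C$ is invariant, and Proposition~\ref{prop-curves}.2 gives
\[
0>Q_j\cdot C\geq K\cdot C+\gamma-4+\sum(m_i^2-m_i)+z(C).
\]
As $K\cdot C+\gamma\geq2$, all $m_i\leq 1$ and $z(C)\leq 1$. The $C_i$ are disjoint, so by Proposition~\ref{prop-curves}.3 the number of nonzero $m_i$ is at most $z(C)$. If one $m_i$ were equal to 1, then $K\cdot C=\gamma=1$ and $C^2=-2$, which contradicts parity.

So all $m_i=0$, and $K\cdot C-C^2\leq 3$. By parity, $K\cdot C=1$ and $C^2=-1$. Finally $2<\Delta\cdot C\leq 3$. This proves the claim.

By Proposition~\ref{prop-curves}.3 every $C_i$ meets $Z$. Hence $e\leq\mathrm{length}(Z)$. If the program ends with a nef divisor or with a surface of Picard number one, then $Q_e^2\geq 0$. By (\ref{eq-Z}),
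\[
0\leq Q_e^2=(2K-\Delta)^2+e\leq(2K-\Delta)^2+\mathrm{length}(Z)=q(\Delta).
\]

Otherwise $Y$ has a fibration whose general fiber $\bar F$ satisfies $(K_Y+\Theta)\cdot\bar F<0$. Then $K_Y\cdot\bar F=-2$ and $K\cdot\pi^*\bar F=2\Theta\cdot\bar F<4$. Now $\pi^*\bar F$ is $F$ or $2F$, where $F$ is a curve with $F^2=0$, so that $K\cdot F$ is even. Hence $\pi^*\bar F=F$ is invariant, $K\cdot F=2$ and $\Delta\cdot F=6$.
\end{proof}

\begin{lemma}\label{lem-E}
Suppose that $q(\Delta)\geq 0$. Then there is an effective divisor $A$ such that $E=\Delta-2A$ is effective and has the following properties.
\begin{enumerate}
\item $E\cdot C\geq-K\cdot C-2$ for every curve $C$. In particular $3K+E$ is nef.
\item $E\cdot C\leq 3K\cdot C$ for every curve $C$ with $C^2<0$.
\item $E^2\geq-K^2-4\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $E=\Delta$, which satisfies (2) by Proposition~\ref{prop-curves}.4. Suppose that there is a curve $C$ with $E\cdot C<C^2<0$. Then $C$ has multiplicity at least 2 in $E$, and we replace $E$ by $E-2C$.

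This preserves (2). Indeed, the intersection numbers with other curves do not increase, and
\[
(E-2C)\cdot C<-C^2\leq K\cdot C+2\leq 3K\cdot C .
\]
It also increases $q$, since $q(E-2C)-q(E)=8(C^2-E\cdot C)+6K\cdot C>0$.

The process stops after finitely many steps. At the end $E\cdot C\geq\min(0,C^2)$ for every curve $C$, which gives (1). In particular $-3K\cdot E\leq E^2$. So $0\leq q(E)\leq 3E^2+3K^2+12\chi$, which is (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}.1]
By Proposition~\ref{prop-genus2} we may assume that $X$ has no invariant fibration of genus 2. Then $q(\Delta)\geq 0$ by Proposition~\ref{prop-mmp}. Take $E$ as in Lemma~\ref{lem-E}, and take $V$ and $v$ as in Proposition~\ref{prop-V}.

If $v\leq 1$, then Proposition~\ref{prop-V}.1 and Lemma~\ref{lem-E}.3 give $16\chi\leq 16+2K^2+4\chi$. Hence $3K^2\geq 18\chi-24$, and we are done.

Suppose then that $v\geq 2$. By Proposition~\ref{prop-V}.1 it suffices to show that
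\begin{equation}\label{eq-goal}
2K^2+E^2\geq 8v-16 .
\end{equation}
Write $K-E\sim M+G$, where $M$ is the moving part and $G$ the fixed part of $|V|$. A curve $C$ with $C^2\geq 0$ is nef, so it satisfies $E\cdot C\leq K\cdot C$. Together with Lemma~\ref{lem-E}.2 this gives
\begin{equation}\label{eq-G}
E\cdot G\leq 3K\cdot G .
\end{equation}
We will use the two identities
\begin{gather}
2K^2+E^2=2K\cdot M+2K\cdot G+(2K+E)\cdot E,\label{eq-id1}\\
4(2K+E)\sim 3(3K+E)-(M+G).\label{eq-id2}
\end{gather}
Since $3K+E$ is nef, they combine with (\ref{eq-G}) to give
\begin{equation}\label{eq-basic}
2K^2+E^2\geq 2K\cdot M-\tfrac14E\cdot M .
\end{equation}

\textbf{Case 1.} Suppose that $V$ defines a generically finite map. As $E\cdot M\geq 0$, the right side of (\ref{eq-basic}) is at least $2(K-E)\cdot M$. So (\ref{eq-goal}) follows from Proposition~\ref{prop-V}.3.

In the remaining cases $|V|$ is composed with a pencil. By Proposition~\ref{prop-V}.2 the map is defined on $Y$. Let $\bar F$ be the general fiber of its Stein factorization there, and let $\Phi=\pi^*\bar F$. Then $\Phi$ is nef, it is either an invariant curve or twice a curve, and $M\equiv a\Phi$ with $a\geq v-1$. It is enough to prove that
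\[
2K^2+E^2\geq 8a-8 .
\]
Put $c=K\cdot\Phi$. Then
\begin{equation}\label{eq-Phi}
E\cdot\Phi+G\cdot\Phi=c-a\Phi^2 .
\end{equation}

\textbf{Case 2.} Suppose that $\Phi^2>0$. Then $0\leq E\cdot\Phi\leq c-a$, and (\ref{eq-basic}) gives
\[
2K^2+E^2\geq a\big(2c-\tfrac14(c-a)\big)\geq 2a^2\geq 8a-8 .
\]

\textbf{Case 3.} Suppose that $\Phi^2=0$ and $c\neq4$. The pencil has no base points and $c$ is even. If $c=2$, then by parity $\Phi$ is not twice a curve. So we would have an invariant fibration of genus 2, which has been excluded. Hence $c\geq 6$. Since $E\cdot\Phi\leq c$, (\ref{eq-basic}) gives $2K^2+E^2\geq 7ac/4>8a$.

\textbf{Case 4.} Suppose that $\Phi^2=0$ and $c=4$. Write $E=E_h+E_v$ as the sum of its horizontal and vertical parts. By (\ref{eq-id2}) and (\ref{eq-G}),
\[
(2K+E)\cdot E_v\geq-\tfrac14G\cdot E_v\geq-\tfrac34K\cdot G+\tfrac14G\cdot E_h .
\]
So (\ref{eq-id1}) gives
\begin{equation}\label{eq-c4}
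2K^2+E^2-8a\geq\tfrac54K\cdot G+\tfrac14G\cdot E_h+(2K+E)\cdot E_h .
\end{equation}

Write $E_h=\sum e_iC_i$, let $g_i$ be the multiplicity of $C_i$ in $G$, and let $\kappa_i=K\cdot C_i\geq1$. By (\ref{eq-Phi}), $\sum(e_i+g_i)\leq 4$. By adjunction and Lemma~\ref{lem-E}.1, both $C_i^2$ and $E\cdot C_i$ are at least $-\kappa_i-2$. Hence the right side of (\ref{eq-c4}) is at least
\[
\sum_i\Big(\tfrac54g_i\kappa_i-\tfrac14g_ie_i(\kappa_i+2)+e_i(\kappa_i-2)\Big).
\]
Each summand increases with $\kappa_i$, because $e_i\leq 4$. At $\kappa_i=1$ it equals $\frac14(5-3e_i)g_i-e_i$. This is at least $-g_i-e_i$, because $e_i\leq 3$ when $g_i>0$. Therefore $2K^2+E^2\geq 8a-4$.
\end{proof}

\section{Surfaces with $K^2=1$.}\label{sec-K1}

Here we prove Theorem~\ref{godeaux}, except for the existence statements, which are proved in Example~\ref{ex-plane}.

\begin{proposition}\label{prop-K1}
Suppose that $K^2=1$. Then:
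\begin{enumerate}
\item $\chi=1$, $X$ is simply connected, and $h^0(L)\leq 1$ for every line bundle $L\equiv K$.
\item $\Delta\sim K$, $\omega_Y\cong\cO_Y$, $H^1(\cO_Y)=0$ and $p_g(X)=h^1(\cO_X)=1$.
\item $\Pic^\tau(X)\cong\alpha_{2^r}\times(\Z/2\Z)^{3-r}$ for some $1\leq r\leq 3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Theorem~\ref{main}.1 gives $\chi=1$, and Corollary~\ref{cor-pi} gives $\pi_1^{et}(X)=\{1\}$. All members of $|L|$ are integral of arithmetic genus 2. If there were a pencil of them, blowing up its base point would give a fibration over $\PP^1$ with integral fibers, on a surface with $K^2=0$. Lemma~\ref{horikawa} would then give $\chi=3$.

(2) Suppose that $H^0(\omega_Y)=0$. Then $H^2(\cO_Y)=0$, so $\Pic^0(Y)$ is smooth. As $Y$ is normal, $\Pic^0(Y)$ is an abelian variety. It is trivial, because $Y$ is simply connected. So $\chi(\cO_Y)=1$, and (\ref{eq-chiY}) gives $\Delta^2=-7$. Then $q(\Delta)=1-3K\cdot\Delta<0$. By Propositions~\ref{prop-mmp} and~\ref{prop-genus2}, $K^2\geq 7\chi-5=2$, a contradiction.

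So $\omega_Y$ has a nonzero section. Since $K\cdot\Delta$ is odd, $K\cdot(K-\Delta)\leq 0$, and this section has no zeros. Hence $\omega_Y\cong\cO_Y$ and $\Delta\sim K$. By (\ref{eq-chiY}), $\chi(\cO_Y)=2$, so $H^1(\cO_Y)=0$. Finally $p_g(X)=1$ by (1), and then $h^1(\cO_X)=1$.

(3) The group scheme $N=\Pic^\tau(X)$ is finite, since $X$ is simply connected. By (2) and Riemann--Roch, $\Pic^\tau(Y)$ is the trivial group scheme. The Verschiebung of $N$ is pullback by the relative Frobenius of $X$, which factors through $Y$. So it is zero. As the Lie algebra $H^1(\cO_X)$ of $N$ has dimension one, $N\cong\alpha_{2^r}\times(\Z/2\Z)^j$ with $r\geq 1$. It remains to show that $r+j=3$.

By (\ref{eq-omega}), $H^0(\Omega_X)=H^0(\cO_X(2K))$. Restricting to the genus 2 curve $\Delta$, we see that this space has dimension at most $p_g(X)+2=3$. It contains $H^0(Y,\nu^*\cO_X(H))$, which has dimension at least 3 by Riemann--Roch. The elements of the latter are locally of the form $\psi\,d\phi$ with $\psi,\phi\in\cO_Y$, so they are closed. Hence $H^0(\Omega_X)$ has dimension 3, and the Cartier operator $\mathcal{C}$ acts on it.

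For a finite commutative group scheme $T$ with Cartier dual $T^*$, one has $\Hom(T^*,N)=H^1_{fl}(X,T)$ \cite[Proposition 6.2.1]{Ra70}. For $T=\mu_2$ this is the group of forms fixed by $\mathcal{C}$ \cite[III.4.14]{Mi80}. So the semisimple part of $\mathcal{C}$ has dimension $j$.

The dual of $\alpha_{2^n}$ is the kernel of Frobenius on the Witt group $W_n$. Serre's isomorphism \cite[\S7]{Se58} therefore gives, compatibly with $n$,
\[
\Hom(\alpha_{2^n},N)=H^0(W_n\cO_X/\Fr\, W_n\cO_X)=\ker\mathcal{C}^n .
\]
The groups on the left increase strictly up to $n=r$ and then stabilize. Moreover $\ker\mathcal{C}$ has dimension at most $h^1(\cO_X)=1$. So the nilpotent part of $\mathcal{C}$ has dimension $r$, and $r+j=3$.
\end{proof}

\section{Examples.}\label{sec-ex}

The examples are obtained by extracting a square root on a nodal surface. Let $Y$ be a normal projective surface and $a\in k(Y)^*$. Suppose that at every closed point of $Y$, after multiplying $a$ by a nonzero square, one of the following holds.
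\begin{enumerate}
\item[(i)] $Y$ is smooth, $a$ is a unit, and $da\neq 0$ at the point.
\item[(ii)] $Y$ is the hypersurface $\rho^2=aU$ in a smooth threefold with local parameters $a,U,\rho$.
\item[(iii)] $Y$ is smooth and $a$ is a local parameter.
\end{enumerate}
Let $X$ be the normalization of $Y$ in $k(Y)(\zeta)$, where $\zeta^2=a$. Let $D$ be the $k(Y)$-derivation with $D\zeta=\zeta$. Neither $X$ nor $D$ changes when $a$ is multiplied by a square.

In cases (i) and (iii), $X$ is the smooth hypersurface $\zeta^2=a$. In case (ii), the maximal ideal of $\cO_Y[\zeta,\rho/\zeta]$ is generated by $\zeta$ and $\rho/\zeta$. So this ring is regular, and $D$ fixes both generators.

Thus $X$ is smooth, $D$ is a global vector field with $D^2=D$, and $Y$ is the quotient. In particular $\mu_2\subset\Aut(X)$. The divisor $\Delta$ is the reduced preimage of the set of points of type (iii).

The next lemma provides these conditions over an affine plane.

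\begin{lemma}\label{lem-local}
Let $f,g,h\in k[x,t]$. Suppose that the set $\{f=g=0\}$ is finite and that $th$ has no zero on it. Let $a=xf^2+tg^2$, and let $c$ be a general element of a finite dimensional space of polynomials containing $1,x,t$. Then every closed point of the surface
\[
\Psi:=(w+c)^2+aw+xth^2=0
\]
satisfies (i) or (ii).
\end{lemma}

\begin{proof}
We have $da=f^2dx+g^2dt$. Where $a\neq0$, the surface is \'etale over the plane and $da\neq 0$. So (i) holds there.

For the points with $a=0$ we use the identity
\begin{equation}\label{eq-identity}
f^2\Psi=\rho^2+aU,\qquad U=wf^2+th^2,\quad\rho=f(w+c)+tgh .
\end{equation}
It shows that $a$ and $U$ differ by a square on the surface.

Suppose that $f=g=0$ at the point. Then $U\neq 0$, and $d\Psi=h^2(t\,dx+x\,dt)$ and $dU=h^2dt$ are independent. So (i) holds.

Suppose that $f\neq 0$ at the point. Then the surface is given by $\rho^2=aU$. If $U\neq 0$, it is smooth, $\partial/\partial w$ is tangent to it, and $\partial U/\partial w=f^2\neq0$. So (i) holds.

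To treat the zeros of $U$, note that on $\{f\neq0\}$ the curve $a=\rho=0$ is smooth and maps isomorphically onto the plane curve $a=0$. The restriction of $U$ to it is $f^2c+tfgh+th^2$. A double zero at a given point imposes two independent conditions on $c$. So for general $c$ all zeros are simple. At such a zero $a,U,\rho$ are local parameters, and (ii) holds.

The case $g\neq 0$ follows by exchanging $(x,f)$ and $(t,g)$.
\end{proof}

\begin{example}\label{ex-sharp}
This example proves Theorem~\ref{main}.2. Let $m\geq 2$ and $e=4m-2$. Let $P$ be the Hirzebruch surface $\mathbb{F}_e$, with negative section $S$ and fiber $F$. Let $t_0,t_1,y,x$ be homogeneous coordinates on $P$, of classes $F,F,S,S+eF$. Choose general sections
\begin{gather*}
f\in H^0((3m-1)F),\qquad g\in H^0(S+(5m-3)F),\\
h\in H^0(2S+2eF),\qquad c\in H^0(2S+(10m-4)F).
\end{gather*}
The binary forms $t_0t_1$, $f$ and $g|_S$ are pairwise coprime. The section $h$ has no zero on $S$ or on the finite set $\{f=g=0\}$. Put
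\[
a=xyf^2+t_0t_1g^2\in H^0\big(2(S+(5m-2)F)\big).
\]
The expressions of $a$ in the standard charts differ by squares. Let $L=3S+(10m-4)F$, and let $Y$ be the double cover of $P$ defined in the total space of $L$ by
\[
(w+yc)^2+yaw+t_0t_1xyh^2=0 .
\]

On the two charts with $y=1$, Lemma~\ref{lem-local} applies. It remains to consider the points over $S$. Put $x=1$, set one of the $t_i$ equal to 1, and call the other $t$. At these points $y=w=0$ and $h\neq0$. The equation $\Psi$ of $Y$ satisfies
\[
f^2\Psi=\rho^2+aU,\qquad U=ywf^2+th^2,\quad\rho=f(w+yc)+tgh .
\]
If $t\neq 0$, then $U\neq0$, $d\Psi=th^2dy$ and $dU=h^2dt$. So (i) holds. If $t=0$, then $f$ is a unit and $a,U,\rho$ vanish. The differentials $da=f^2dy+g^2dt$, $dU=h^2dt$ and $d\rho=f\,dw+\cdots$ are independent. So (ii) holds.

Thus $Y$ is normal. It is connected, since $H^0(-L)=0$. We obtain a smooth surface $X$ with a $\mu_2$ action and $\Delta=0$.

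By (\ref{eq-chiY}), $K_X$ is the pullback of
\[
K_P+L=S+(6m-4)F
\]
under the finite map $X\to P$ of degree 4. This divisor is ample, because $6m-4>e$, and its square is $8m-6$. So $K_X$ is ample and $K_X^2=32m-24$. Moreover
\[
\chi(\cO_Y)=2+\tfrac12L\cdot(K_P+L)=8m-3 .
\]
Then (\ref{eq-chiY}) gives $2\chi(\cO_X)=(8m-3)+(4m-3)$, that is, $\chi(\cO_X)=6m-3$.
\end{example}

\begin{example}\label{ex-plane}
This example completes the proof of Theorem~\ref{godeaux}. Let $x,t,z$ be coordinates on $\PP^2$, and let $f,g,h,c$ be general forms of degrees $1,1,2,3$. Put $a=xf^2+tg^2$, and let $Y$ be the double plane
\[
(w+c)^2+aw+xth^2=0 .
\]
We extract the square root of the quartic form $az$.

On the chart $z=1$, Lemma~\ref{lem-local} applies. The points over $z=0$ are of type (iii). This is clear where $a\neq0$, since there $Y$ is \'etale over the plane. Every binary cubic has the form $xf^2+tg^2$, so $a|_{z=0}$ has three distinct roots. At such a root, $a$ and $z$ are local parameters of the plane, and by symmetry we may assume that $f\neq 0$. For general $c$ the function $U$ of (\ref{eq-identity}) is a unit there. Then $Y$ is smooth with parameters $\rho,z$, and $az=zU(\rho/U)^2$, as required.

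We obtain a smooth surface $X$ with a $\mu_2$ action and a finite map $X\to\PP^2$ of degree 4. The line $z=0$ pulls back to $2\Delta$, so $\Delta$ is ample and $\Delta^2=1$. Since $\omega_Y\cong\cO_Y$, (\ref{eq-chiY}) gives $K_X\sim\Delta$. Hence $X$ is canonically polarized with $K_X^2=1$, and Proposition~\ref{prop-K1} applies to it. By (\ref{eq-Z}), the K3 surface $Y$ has 13 nodes.

Finally, let $\ell_1,\ell_2,\ell_3$ be the lines joining the singular point $\{f=g=0\}$ of the cubic $a=0$ to the three points of $\{a=z=0\}$. The restriction of $az$ to $\ell_i$ is a nonzero square. So $\ell_i$ pulls back to $2C_i$, for an effective divisor $C_i$ on $X$, and the classes $C_i-\Delta$ are 2-torsion. The divisors $\Delta,C_1,C_2,C_3$ are distinct. By Proposition~\ref{prop-K1}.1, no two of them are linearly equivalent. Hence $\Pic^\tau(X)$ has at least four points, and by Proposition~\ref{prop-K1}.3,
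\[
\Pic^\tau(X)\cong\alpha_2\times(\Z/2\Z)^2 .
\]
\end{example}

\begin{thebibliography}{GSZ23}

\bibitem[Ek88]{Ek88} T. Ekedahl, \emph{Canonical models of surfaces of general type in positive characteristic}, Publ. Math. IH\'ES 67 (1988), 97--144.

\bibitem[GSZ23]{GSZ23} Y. Gu, X. Sun, M. Zhou, \emph{Slope inequalities and a Miyaoka--Yau type inequality}, J. Eur. Math. Soc. 25 (2023), 611--632.

\bibitem[Ho77]{Ho77} E. Horikawa, \emph{On algebraic surfaces with pencils of curves of genus two}, in Complex Analysis and Algebraic Geometry, Iwanami Shoten, 1977, 79--90.

\bibitem[La83]{La83} W. E. Lang, \emph{Examples of surfaces of general type with vector fields}, in Arithmetic and Geometry II, Progr. Math. 36, Birkh\"auser, 1983, 167--173.

\bibitem[Mi80]{Mi80} J. S. Milne, \emph{\'Etale Cohomology}, Princeton University Press, 1980.

\bibitem[Ra70]{Ra70} M. Raynaud, \emph{Sp\'ecialisation du foncteur de Picard}, Publ. Math. IH\'ES 38 (1970), 27--76.

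\bibitem[RS76]{RS76} A. N. Rudakov, I. R. Shafarevich, \emph{Inseparable morphisms of algebraic surfaces}, Izv. Akad. Nauk SSSR Ser. Mat. 40 (1976), 1269--1307.

\bibitem[SB96]{SB96} N. I. Shepherd-Barron, \emph{Some foliations on surfaces in characteristic 2}, J. Algebraic Geom. 5 (1996), 521--535.

\bibitem[Se58]{Se58} J.-P. Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium Internacional de Topolog\'ia Algebraica, Mexico, 1958, 24--53.

\bibitem[ST23]{ST23} S. Schr\"oer, N. Tziolas, \emph{The structure of Frobenius kernels for automorphism group schemes}, Algebra Number Theory 17 (2023), arXiv:2105.07860.

\bibitem[ST26]{ST26} S. Schr\"oer, N. Tziolas, \emph{Surfaces of general type and $\mathfrak{sl}_2$-triples}, arXiv:2601.03691.

\bibitem[SV87]{SV87} A. J. Sommese, A. Van de Ven, \emph{On the adjunction mapping}, Math. Ann. 278 (1987), 593--603.

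\bibitem[Ta14]{Ta14} H. Tanaka, \emph{Minimal models and abundance for positive characteristic log surfaces}, Nagoya Math. J. 216 (2014), 1--70.

\bibitem[Tz14]{Tz14} N. Tziolas, \emph{Automorphisms of smooth canonically polarized surfaces in characteristic 2}, arXiv:1408.1291.

\bibitem[Tz17a]{Tz17a} N. Tziolas, \emph{Automorphisms of smooth canonically polarized surfaces in positive characteristic}, Adv. Math. 310 (2017), arXiv:1506.08843.

\bibitem[Tz17b]{Tz17b} N. Tziolas, \emph{Vector fields and moduli of canonically polarized surfaces in positive characteristic}, arXiv:1710.03076.

\bibitem[Tz20]{Tz20} N. Tziolas, \emph{Actions of $\mu_p$ on canonically polarized surfaces in characteristic $p>0$}, arXiv:2006.03341.

\end{thebibliography}

\end{document}
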